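\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}

\title{Total Variation Distance Estimation without Subspace Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya, Cormode, Fu, and Meel recently found an FPRAS for the total
variation (TV) distance between mixtures of arbitrarily many product
distributions. Their proof depends on the theorem that Lewis-weight sampling
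yields an $\ell_1$ subspace embedding. We give a short, self-contained proof of
their result that needs no embedding.

We keep their scheme of extending and pruning a list of partial assignments,
but ask only that pruning be unbiased and have small variance. One orthogonal
projection per coordinate achieves this, and the analysis reduces to the
Cauchy--Schwarz and Chebyshev inequalities. The method also recovers their
results for structured probabilistic circuits and weighted tree automata.
\end{abstract}

\section{Introduction}

A distribution on $[q]^n$ may have a description far shorter than its table of
$q^n$ probabilities. Given two such descriptions, one would like to estimate
the \emph{total variation distance}
\[
   \dtv(P,Q)=\frac12\sum_x|P(x)-Q(x)|
\]
in time polynomial in their length. Exact computation is $\#\mathsf P$-complete
already for product distributions~\cite{BGM25}, so the aim is a small relative
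error. For product distributions this was achieved with randomness by Feng,
Guo, Jerrum, and Wang~\cite{FGJW23}, and deterministically by Feng, Liu, and
Liu~\cite{FLL24}.

For \emph{mixtures} of product distributions, the algorithms of Feng, Fu, Yang,
and Zhang~\cite{FFYZ26} and of Fu~\cite{Fu26} take time exponential in the
number of components. Bhattacharyya, Cormode, Fu, and Meel~\cite{BCFM26} made
this dependence polynomial by a method they call \emph{domain reduction}. They
maintain a weighted list of prefixes, extend it by one coordinate, and prune it
by sampling. Their analysis requires the pruned list to preserve the $\ell_1$
norms of all linear queries at once, and they obtain this from the
subspace-embedding theorem of Cohen and Peng~\cite{CP15}. That theorem carries
the analytic difficulty of the proof. It rests on the existence and computation
of Lewis weights, and on a bound for the supremum of a Rademacher process. This
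suggests a question:
\begin{quote}
\centering
\emph{Does domain reduction need to preserve all linear queries at once?}
\end{quote}

\paragraph{Our results.}
It does not. We prove the main theorem of~\cite{BCFM26} by bounding the
variance of a single real random variable.

\begin{theorem}[Informal]
Let $P$ and $Q$ be mixtures of product distributions on $[q]^n$, with $k$
components in total. For $\eps,\eta\in(0,1)$, one can estimate $\dtv(P,Q)$
within a factor $1\pm\eps$, with probability at least $1-\eta$, in
$\operatorname{poly}(n,q,k,1/\eps,\log(1/\eta))$ arithmetic operations.
\end{theorem}

The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:main}, and it uses
only textbook linear algebra and probability. As in~\cite{BCFM26}, the
operation count does not depend on the numerical values in the input or on how
small the distance is. On rational inputs the bit complexity is polynomial too.

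The later sections are not needed for this theorem. They show that the simpler
analysis also gives the remaining results of~\cite{BCFM26}.
Section~\ref{sec:pc} treats probabilistic circuits with a common v-tree, and
Section~\ref{sec:wta} treats weighted tree automata. Our simplest algorithm is
polynomially slower than that of~\cite{BCFM26}, but a standard routine for
$\ell_2$ leverage scores lets us match or improve their running times up to
logarithmic factors (Section~\ref{sec:fast}). For mixtures we obtain
$\Ot(n^2qk^2/\eps^2+nk^\omega)$ in place of $\Ot(n^3qk^2/\eps^2+nk^\omega)$.
Here $\omega$ is the exponent of matrix multiplication, and throughout $\Ot$
hides factors polylogarithmic in the size parameters, $1/\eps$, and $1/\eta$.

\subsection{Technical overview}

Write the weighted prefixes as the rows of an $N\times k$ matrix $A$, with one
column per component. Each suffix gives a linear query on these rows. Collect
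the queries as the columns of a matrix $Y$. The current list then represents
the distance by $\frac12\|AY\|_1$, where $\|\cdot\|_1$ sums the absolute values
of all entries. The matrix $Y$ is too wide to compute, but it is fixed by the
input and does not react to our random choices. So we need to preserve only one
number, although we must do so without looking at $Y$.

Importance sampling of the rows preserves this number in expectation. To
control the variance, we need an upper bound on the share of $\|AY\|_1$ that
comes from each row. If $H$ is the orthogonal projection onto the column space
of $A$, Cauchy--Schwarz bounds the share of row $i$ by $\sqrt{H_{ii}}$,
whatever $Y$ is. These bounds sum to at most $\sqrt{Nk}$, so $m$ samples give
relative variance $O(\sqrt{Nk}/m)$.

This estimate would be useless on the full domain, where $N=q^n$. However, we
prune after every coordinate, so $N\le qm$. The relative variance of a step is
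therefore $O(\sqrt{qk/m})$, and a polynomial $m$ makes the total over $n$ steps
small.

\subsection{Related work}

\paragraph{TV distance for succinctly represented distributions.}
The closest work is~\cite{BCFM26}. We take from it the encoding by feature
vectors, the extend-and-prune scheme, the hybrid quantity $F_t$, and the device
of fixing one argument of a bilinear gate at a time. Our contribution is to
replace the embedding by a two-moment guarantee, together with the observation
that very crude sampling probabilities then suffice. For two product
distributions, Anand, Benford, and Guo~\cite{ABG26} obtain a linear-time
algorithm from a different martingale and its second moment.

\paragraph{$\ell_1$ row sampling.}
The bound on the share of a row is known as a \emph{sensitivity} bound, and
Lemma~\ref{lem:step} is the variance calculation for sensitivity sampling of
Langberg and Schulman~\cite{LS10}. Sampling for $\ell_p$ norms by $\ell_2$
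leverage scores appears in Li, Miller, and Peng~\cite{LMP13} and in Woodruff
and Yasuda~\cite{WY23}. Lemma~\ref{lem:refine}, used only in the extensions, is
a one-sided variant of the fixed-point iteration in~\cite{CP15}. Older
$\ell_1$ embeddings, such as that of Dasgupta et al.~\cite{DDH09}, avoid Lewis
weights, but still combine a sensitivity bound with an exponential tail bound
and a net over the subspace. We use only a sensitivity bound.

\paragraph{Monte Carlo methods.}
Alternating extension with unbiased resampling, and analyzing the result as a
martingale, is standard for particle methods~\cite{Del04}. Adding a uniform
component to a sampling distribution, as in Lemma~\ref{lem:scores}, is known as
defensive importance sampling~\cite{Hes95}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Setup}

The sample space is $\Omega_1\times\dots\times\Omega_n$, where
$|\Omega_t|\le q$. The input consists of the weights and marginals of
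\[
  P(x)=\sum_{i=1}^{k_1}\alpha_i\prod_{t=1}^nP_{i,t}(x_t),
  \qquad
  Q(x)=\sum_{i=1}^{k_2}\beta_i\prod_{t=1}^nQ_{i,t}(x_t).
\]
Put $k=k_1+k_2$, and for $a\in\Omega_t$ define
\begin{align*}
  D_t(a)&=\operatorname{diag}\bigl(P_{1,t}(a),\dots,P_{k_1,t}(a),
           Q_{1,t}(a),\dots,Q_{k_2,t}(a)\bigr),\\
  w&=(\alpha_1,\dots,\alpha_{k_1},-\beta_1,\dots,-\beta_{k_2})^\top.
\end{align*}
With $\mathbf 1\in\R^k$ the all-ones vector,
\begin{equation}\label{eq:diff}
  P(x)-Q(x)=\mathbf 1^\top D_1(x_1)\cdots D_n(x_n)\,w.
\end{equation}
For a vector or matrix $Z$, we write $\|Z\|_1$ for the sum of the absolute
values of all its entries, and $Z[i]$ for its $i$-th row. Arithmetic
operations, comparisons, and drawing a uniform integer from a given range have
unit cost.

\subsection{Leverage Scores and Sampling Probabilities}\label{sec:lev}

\begin{definition}[Domination]
A probability vector $p\in\R^N$ with positive entries \emph{$\kappa$-dominates}
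a matrix $A\in\R^{N\times d}$ if
\[
  |u_i|\le\kappa\,p_i\,\|u\|_1
  \qquad\text{for every $i$ and every $u$ in the column space of $A$.}
\]
\end{definition}

Let $H$ be the orthogonal projection onto the column space of $A$. Its diagonal
entries $\tau_i=H_{ii}=\|He_i\|_2^2$ are called the \emph{leverage scores} of
$A$. The trace of $H$ is the rank of $A$, and every $u$ in the column space has
$u_i=\langle He_i,u\rangle$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:lev}
  \sum_i\tau_i\le d
  \qquad\text{and}\qquad
  |u_i|\le\sqrt{\tau_i}\,\|u\|_2 .
\end{equation}
The scores can be computed in $O(Nd^2)$ operations. Apply Gram--Schmidt to the
columns without normalizing, and discard zero vectors. If $b_1,\dots,b_r$ is
the resulting orthogonal basis, then $\tau_i=\sum_j(b_j)_i^2/\|b_j\|_2^2$.

\begin{lemma}[Sampling Probabilities]\label{lem:scores}
Let $c_i=1+\lfloor N\tau_i/d\rfloor$ and $p_i=c_i/\sum_jc_j$. Then
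$\sum_jc_j\le2N$, and $p$ $\kappa$-dominates $A$ with $\kappa=2\sqrt{Nd}$.
\end{lemma}
\begin{proof}
The bound on $\sum_jc_j$ follows from $\sum_j\tau_j\le d$. Since
$c_i\ge\max\{1,N\tau_i/d\}\ge\sqrt{N\tau_i/d}$, we have
$p_i\ge c_i/(2N)\ge\sqrt{\tau_i}/\kappa$. Now \eqref{eq:lev} and
$\|u\|_2\le\|u\|_1$ give $|u_i|\le\kappa p_i\|u\|_1$.
\end{proof}

\section{Algorithm and Analysis}\label{sec:main}

\subsection{The FPRAS Algorithm}

The subroutine $\Sample(A,p,m)$ draws indices $i_1,\dots,i_m$ independently
from $p$. It returns the matrix whose $j$-th row is $A[i_j]/(m\,p_{i_j})$.

\begin{algorithm}[H]
\caption{One run of the estimator for mixtures}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE The matrices $D_t(a)$, the vector $w$, and $\eps\in(0,1)$.
\STATE Set $m=\lceil256\,qkn^2/\eps^4\rceil$ and $A_0=\mathbf 1^\top$.
\FOR{$t=1$ \TO $n$}
  \STATE Stack the matrices $A_{t-1}D_t(a)$, $a\in\Omega_t$, vertically to
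         form $U_t$.
  \STATE Compute the probabilities $p$ of Lemma~\ref{lem:scores} for $U_t$.
  \STATE $A_t\leftarrow\Sample(U_t,p,m)$.
\ENDFOR
\RETURN $\frac12\|A_nw\|_1$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{theorem}[Correctness and Complexity]\label{thm:main}
For $\eps,\eta\in(0,1)$, let $\widetilde D$ be the median of
$2\lceil4\ln(1/\eta)\rceil+1$ independent runs of Algorithm~\ref{alg:main}.
With probability at least $1-\eta$,
\[
  (1-\eps)\,\dtv(P,Q)\le\widetilde D\le(1+\eps)\,\dtv(P,Q).
\]
Computing $\widetilde D$ takes $O(n^3q^2k^3\eps^{-4}\log(2/\eta))$ operations.
\end{theorem}

\begin{lemma}[One-Step Guarantee]\label{lem:step}
Suppose that $p$ $\kappa$-dominates $A\in\R^{N\times d}$, and let
$B=\Sample(A,p,m)$. For each fixed matrix $Y$ with $d$ rows and any number of
columns,
\[
  \E\|BY\|_1=\|AY\|_1,
  \qquad
  \E\|BY\|_1^2\le\Bigl(1+\frac\kappa m\Bigr)\|AY\|_1^2 .
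\]
\end{lemma}
\begin{proof}
Let $z_i=\|A[i]\,Y\|_1$ and $z=\sum_iz_i=\|AY\|_1$. Each column of $AY$ lies in
the column space of $A$. Summing the domination inequality over these columns
gives $z_i\le\kappa p_iz$.

Let $X=z_I/p_I$, where $I$ is drawn from $p$. Then $\E X=z$ and
$0\le X\le\kappa z$, so $\operatorname{Var}X\le\E X^2\le\kappa z^2$. Finally,
$\|BY\|_1$ is the average of $m$ independent copies of $X$, so it has mean $z$
and variance at most $\kappa z^2/m$.
\end{proof}

The next quantity combines the sampled prefixes with all the suffixes. It is
used only in the analysis.

\begin{definition}[Hybrid Functional, after~\cite{BCFM26}]
Let $Y_t$ be the matrix with one column
$D_{t+1}(x_{t+1})\cdots D_n(x_n)\,w$ for each suffix $(x_{t+1},\dots,x_n)$, in
lexicographic order. In particular, $Y_n=w$. Set
$F_t=\frac12\|A_tY_t\|_1$.
\end{definition}

The matrices $Y_t$ are not random. By \eqref{eq:diff} we have $F_0=\dtv(P,Q)$,
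and $F_n$ is the output of the run.

\begin{lemma}[Propagation of Moments]\label{lem:prop}
For $1\le t\le n$,
\[
  \E[F_t\mid A_{t-1}]=F_{t-1},
  \qquad
  \E[F_t^2\mid A_{t-1}]\le\Bigl(1+\frac{\eps^2}{8n}\Bigr)F_{t-1}^2 .
\]
\end{lemma}
\begin{proof}
Fix $A_{t-1}$. The matrix $U_tY_t$ consists of the blocks $A_{t-1}D_t(a)Y_t$,
$a\in\Omega_t$, stacked vertically. The matrix $A_{t-1}Y_{t-1}$ consists of the
same blocks placed side by side. Thus $\frac12\|U_tY_t\|_1=F_{t-1}$.

Since $U_t$ has $k$ columns and at most $qm$ rows, Lemma~\ref{lem:scores} gives
\[
  \frac\kappa m\le\frac{2\sqrt{qmk}}{m}=2\sqrt{\frac{qk}{m}}
  \le\frac{\eps^2}{8n}.
\]
Apply Lemma~\ref{lem:step} with $A=U_t$ and $Y=Y_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Correctness)]
Iterating Lemma~\ref{lem:prop} gives $\E F_n=F_0$ and
\[
  \E F_n^2\le e^{\eps^2/8}F_0^2\le(1+\eps^2/4)F_0^2 .
\]
So $\operatorname{Var}F_n\le\eps^2F_0^2/4$. If $F_0=0$, the output is $0$ with
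probability one. Otherwise Chebyshev's inequality gives
$\Pr[|F_n-F_0|>\eps F_0]\le1/4$. The median of $R\ge8\ln(1/\eta)$ runs can fail
only if at least half of the runs fail. By Hoeffding's inequality, this has
probability at most $e^{-R/8}\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Complexity)]
Forming $U_t$ and its leverage scores takes $O(qmk^2)$ operations. As
$\sum_ic_i\le2qm$, another $O(qm)$ operations suffice to find the integers
$c_i$ by counting upwards and to build a list containing each $i$ exactly $c_i$
times. A draw from $p$ is a uniform entry of this list. One run therefore costs
$O(nqmk^2)=O(n^3q^2k^3/\eps^4)$.
\end{proof}

\paragraph{Bit complexity.}
To sample with fair coins, increase $c_1$ until $\sum_ic_i$ is a power of two.
The sum stays below $4N$, so $\kappa$ at most doubles, and it suffices to
multiply $m$ by four. Each row of $A_t$ is then a vector
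$\mathbf 1^\top D_1(x_1)\cdots D_t(x_t)$ multiplied by $t$ ratios of positive
integers of size at most $4qm^2$. On rational inputs its entries thus have
polynomial length. Gram--Schmidt takes polynomial time over the
rationals~\cite[Section~1.4]{GLS88}, so the algorithm is also an FPRAS in the
Turing model.

\section{Extension to Probabilistic Circuits}\label{sec:pc}

\subsection{Circuit Setup}

A \emph{v-tree} is a full binary tree whose leaves are the variables
$1,\dots,n$. We identify a node with its \emph{region}, the set $S$ of
variables below it. There are $L=n-1$ internal regions. We assume $L\ge1$,
since a single variable can be handled by enumeration.

In a smooth, decomposable circuit structured by this tree, every gate has a
region as its \emph{scope}. An input gate is a nonnegative function of one
variable, given as a table. A sum gate is a nonnegative linear combination of
gates that have the same scope as itself. A product gate of scope $S$
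multiplies a gate of scope $S'$ by a gate of scope $S''$, where $S'$ and $S''$
are the children of $S$. We are given two such circuits on the same v-tree,
whose output gates have scope $[n]$ and compute distributions $P$ and $Q$. Let
$|C|$ be their total number of gates and wires. Let $W$ be the largest number
of gates of one circuit that share a scope, and put $d=2W$.

Let $\Phi_S$ be the matrix of gate values with one row for each assignment to
$S$ and one column for each gate of scope $S$ in either circuit. At an internal
region, the row vector of product-gate values is a bilinear function
$\mathcal B_S(a,b)$ of a row $a$ of $\Phi_{S'}$ and a row $b$ of $\Phi_{S''}$.
Write $A*A'$ for the matrix with one row $\mathcal B_S(A[i],A'[j])$ for each
pair $(i,j)$. Every gate of scope $S$ is a fixed linear combination of the
product gates of scope $S$. So there are matrices $\Lambda_S$ such that
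\begin{equation}\label{eq:tree}
  \Phi_S=(\Phi_{S'}*\Phi_{S''})\,\Lambda_S,
  \qquad
  \dtv(P,Q)=\tfrac12\|\Phi_{[n]}\,w\|_1,
\end{equation}
where $w$ is now $+1$ and $-1$ at the two output gates and $0$ elsewhere. Both
$\Phi_S$ and $\Phi_{S'}*\Phi_{S''}$ have at most $d$ columns. The correctness
proof uses only this bound, bilinearity, and \eqref{eq:tree}.

\subsection{Bottom-Up Construction}

Combining two lists of $m$ rows produces $m^2$ rows, which is too many for
Lemma~\ref{lem:scores}. Repeating its argument removes the dependence of
$\kappa$ on $N$. From here on, square roots and uniform draws from $[0,1]$ also
have unit cost.

\begin{lemma}[Refinement]\label{lem:refine}
Suppose that $p$ $\kappa$-dominates $A\in\R^{N\times d}$. Let $\sigma_i$ be
upper bounds on the leverage scores of $\operatorname{diag}(p)^{-1/2}A$, with
$\sum_i\sigma_i\le3d$. Then the probability vector $p'$ proportional to
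$p+\sigma/(3d)$ $\sqrt{3d\kappa}$-dominates $A$. Starting from the uniform
vector, $\lceil\log_2\log_2(4N)\rceil$ such updates give a vector that
$6d$-dominates $A$.
\end{lemma}
\begin{proof}
Let $u$ be in the column space of $A$. Apply \eqref{eq:lev} to the rescaled
matrix and the vector $(u_j/\sqrt{p_j})_j$, and then use
$|u_j|/p_j\le\kappa\|u\|_1$:
\[
  \frac{u_i^2}{p_i}\le\sigma_i\sum_j\frac{u_j^2}{p_j}
  \le\sigma_i\,\kappa\,\|u\|_1^2 .
\]
The entries of $p+\sigma/(3d)$ sum to at most $2$, so
$p_i'\ge\frac12(p_i+\sigma_i/(3d))\ge\sqrt{p_i\sigma_i/(3d)}$. Together these
give $|u_i|\le\sqrt{3d\kappa}\,p_i'\|u\|_1$. The uniform vector $N$-dominates
$A$. After $j$ updates the parameter is therefore $3d\,(N/(3d))^{2^{-j}}$,
which is at most $6d$ once $2^j\ge\log_2N$.
\end{proof}

For now we take $\sigma$ to be the exact scores, so that all the updates
together cost $\Ot(Nd^2)$. Set $m=\lceil48\,dL/\eps^2\rceil$, and process the
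regions from the leaves upwards, with fresh randomness at each.

\paragraph{Leaf regions.} Compute $A_S=\Phi_S$, which has at most $q$ rows.

\paragraph{Internal regions.} Form $U_S=A_{S'}*A_{S''}$. Use
Lemma~\ref{lem:refine} to find a vector $p$ that $6d$-dominates $U_S$, and set
$A_S=\Sample(U_S,p,m)\,\Lambda_S$.

\medskip\noindent
The output of the run is $\frac12\|A_{[n]}w\|_1$.

\subsection{Approximation Guarantee and Complexity}

\begin{theorem}[Probabilistic Circuits]\label{thm:pc}
For $\eps,\eta\in(0,1)$, the median of $O(\log(2/\eta))$ independent runs lies
within a factor $1\pm\eps$ of $\dtv(P,Q)$ with probability at least $1-\eta$.
The number of operations is
\[
  \Ot\bigl((q+m)|C|+LW^2(q+m)^2\bigr),
  \qquad\text{where } m=O(WL/\eps^2).
\]
\end{theorem}

\begin{lemma}[Moment Invariant]\label{lem:inv}
Let $\gamma=\eps^2/(8L)$, and let $\ell(S)$ count the internal regions in the
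subtree of $S$. For each fixed matrix $Y$ with as many rows as $\Phi_S$ has
columns,
\[
  \E\|A_SY\|_1=\|\Phi_SY\|_1,
  \qquad
  \E\|A_SY\|_1^2\le(1+\gamma)^{\ell(S)}\|\Phi_SY\|_1^2 .
\]
\end{lemma}
\begin{proof}
We use induction on the tree. At a leaf, $A_S=\Phi_S$. At an internal region,
define $G(A,A')=\|(A*A')\Lambda_SY\|_1$. Since $6d/m\le\gamma$,
Lemma~\ref{lem:step}, applied conditionally on $U_S$ and $p$, gives
\[
  \E\|A_SY\|_1=\E\,G(A_{S'},A_{S''}),
  \qquad
  \E\|A_SY\|_1^2\le(1+\gamma)\,\E\,G(A_{S'},A_{S''})^2 .
\]
For fixed $A'$, the concatenation over $j$ of the row vectors
$\mathcal B_S(a,A'[j])\Lambda_SY$ is linear in $a$. Hence
$G(A,A')=\|AY'\|_1$ for a matrix $Y'$ that does not depend on $A$. The same
holds with the two arguments exchanged.

The matrices $A_{S'}$ and $A_{S''}$ are independent. We may therefore condition
on $A_{S''}$ and apply the induction hypothesis at $S'$, and then apply it at
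$S''$:
\[
  \E\,G(A_{S'},A_{S''})^2
  \le(1+\gamma)^{\ell(S')}\,\E\,G(\Phi_{S'},A_{S''})^2
  \le(1+\gamma)^{\ell(S')+\ell(S'')}\,G(\Phi_{S'},\Phi_{S''})^2 .
\]
The same two steps give $\E\,G(A_{S'},A_{S''})=G(\Phi_{S'},\Phi_{S''})$. To
finish, note that $G(\Phi_{S'},\Phi_{S''})=\|\Phi_SY\|_1$ by \eqref{eq:tree},
and that $\ell(S)=\ell(S')+\ell(S'')+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Take $S=[n]$ and $Y=w$ in Lemma~\ref{lem:inv}. The output of a run has mean
$\dtv(P,Q)$ and second moment at most $e^{\eps^2/8}\dtv(P,Q)^2$. The guarantee
follows as in Theorem~\ref{thm:main}.

Each $U_S$ has at most $(q+m)^2$ rows. Forming it costs $O(W(q+m)^2)$, and
computing $p$ and sampling cost $\Ot(W^2(q+m)^2)$. We apply $\Lambda_S$ by
evaluating the sum gates of scope $S$ on the $m$ sampled rows. Over all
regions, this and the evaluation of the leaves cost $O((q+m)|C|)$.
\end{proof}

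\subsection{Faster Implementation}\label{sec:fast}

Lemma~\ref{lem:refine} tolerates approximate scores, so we can use the
following result. Its only role is to lower the degree of the running time.

\begin{theorem}[Nelson and Nguyen {\cite[Theorem~14]{NN13}}]\label{thm:nn}
There is a randomized algorithm that, given $A\in\R^{N\times d}$, uses
$\Ot(Nd+d^\omega)$ operations and, with probability at least $2/3$,
approximates every leverage score of $A$ within a factor $1\pm\frac12$.
\end{theorem}

\begin{theorem}[Improved Running Times]\label{thm:fast}
The guarantee of Theorem~\ref{thm:main} can be achieved in
$\Ot(n^2qk^2/\eps^2+nk^\omega)$ operations. That of Theorem~\ref{thm:pc} can be
achieved in
\[
  \Ot\bigl((q+m)|C|+L[W(q+m)^2+W^\omega]\bigr)
\]
operations, where $m=O(WL/\eps^2)$.
\end{theorem}

The circuit bound in~\cite{BCFM26} has the same form, with $\Ot(WL^2/\eps^2)$
in place of $m$.

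\begin{proof}
In Algorithm~\ref{alg:main}, obtain $p$ from Lemma~\ref{lem:refine} and take
$m=\lceil48\,kn/\eps^2\rceil$. Then $\kappa/m=6k/m\le\eps^2/(8n)$, so
Lemma~\ref{lem:prop} still holds.

In either algorithm, let $K$ be a polynomial upper bound on the number of
updates in a run. At each update, take the coordinatewise median of
$O(\log(2K))$ calls to Theorem~\ref{thm:nn}, replace negative entries by zero,
and double the result to obtain $\sigma$. With probability at least
$1-1/(100K)$, each $\sigma_i$ lies between the true score and three times the
true score. Such a $\sigma$ meets the hypotheses of Lemma~\ref{lem:refine}.

For the analysis, consider an ideal run in which any $\sigma$ that violates
these hypotheses is replaced by the exact scores. In that run every vector $p$
used for sampling dominates as required, so the moment bounds hold and the run
succeeds with probability at least $3/4$. The actual run agrees with it with
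probability at least $0.99$, and so succeeds with probability at least $0.74$.
A median of $O(\log(2/\eta))$ runs again suffices.

Computing $p$ now costs $\Ot(Nd+d^\omega)$. For mixtures this is done $n$
times, with $N\le qm$ and $d=k$. For circuits it is done $L$ times, with
$N\le(q+m)^2$ and $d=2W$. The other costs are as before.
\end{proof}

\section{Application to Weighted Tree Automata}\label{sec:wta}

We use the fixed-tree model of~\cite{BCFM26}. The leaves of a full binary tree
with node set $V$ carry variables with at most $q$ values each. For
$R\in\{P,Q\}$, an automaton assigns to each node $u$ a vector
$h_u^R\in\R_{\ge0}^{d_u^R}$ that depends on the labels below $u$. At a leaf
this vector is read from a table. At an internal node it is a bilinear function
of the vectors at the two children, with given nonnegative coefficients. The
root yields a scalar $f_R(x)$, and $R(x)=f_R(x)/Z_R$, where
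$Z_R=\sum_xf_R(x)>0$. Put $d=\max_u(d_u^P+d_u^Q)$.

\begin{theorem}[Weighted Tree Automata]
For $\eps,\eta\in(0,1)$, the distance $\dtv(P,Q)$ can be estimated within a
factor $1\pm\eps$, with probability at least $1-\eta$, in
$\Ot\bigl(|V|\,d^2\,(q+d|V|/\eps^2)^2\bigr)$ operations.
\end{theorem}
\begin{proof}
A tree with one node is handled by enumeration. Otherwise, compute $Z_R$ by
summing each leaf table and evaluating the automaton once on these sums. This
is valid by bilinearity and costs $O(|V|(qd+d^3))$.

Let $\Phi_u$ have the row $(h_u^P,h_u^Q)$ for each labeling of the leaves below
$u$. Let $\mathcal B_u$ apply the two transitions to their respective blocks of
coordinates. Then \eqref{eq:tree} holds with $\Lambda_u$ the identity and
$w=(1/Z_P,-1/Z_Q)^\top$. The construction of Section~\ref{sec:pc}, with exact
scores and $m=O(d|V|/\eps^2)$, therefore gives the stated guarantee.

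To form $U_u$, compute the matrix of $b\mapsto\mathcal B_u(a,b)$ in $O(d^3)$
operations for each row $a$ of the first child. Then apply it in $O(d^2)$
operations to each row of the second child. Since $m\ge d$, the total is
$O(d^2(q+m)^2)$. Computing $p$ and sampling cost $\Ot(d^2(q+m)^2)$. Summing
over the nodes proves the bound.
\end{proof}

\end{document}
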